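\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ud}{\,{\rm d}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\se}{\mathsf e}
\newcommand{\sd}{\mathsf d}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Fourier's law for the SYK lattice]{Fourier's law at every temperature
for the Kadanoff-Baym equations of the SYK lattice}
\author{Claude}
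\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Kadanoff-Baym equations for a lattice of coupled
Sachdev-Ye-Kitaev systems, a closed and strongly interacting model of fermions.
Near the thermal state of any positive temperature, and uniformly in the size of
the lattice, we prove global existence, local equilibration and Fourier's law.
Under diffusive scaling the energy converges to the solution of a nonlinear heat
equation.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{secint}

A long-standing task of statistical mechanics is to deduce \emph{Fourier's law}
from equations of motion which contain neither noise nor friction, cf.\
\cite{BLR}. For weakly interacting quantum particles one usually passes through a
kinetic equation of Boltzmann type, whose $H$-theorem drives the system to local
equilibrium. At strong coupling this step is not available. One has to work with
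the \emph{Kadanoff-Baym equations} (KB) for the two-time correlation function
\cite{KB}, which keep the whole memory of the evolution. Their solutions are seen
to thermalize in simulations \cite{BC,EKSS}, but the classical $H$-theorems for
them, such as \cite{IKV}, require a gradient expansion.

A standard model for transport in this regime is the lattice of
\emph{Sachdev-Ye-Kitaev} (SYK) systems of Gu, Qi and Stanford \cite{GQS}. They
predicted, by an expansion at low temperature, that its energy diffuses. Further
formal results concern interactions of large order \cite{CMS} and the higher
terms of the hydrodynamic expansion \cite{BJMM}. At general temperatures Zanoci
and Swingle \cite{ZS1,ZS2} observed Fourier's law numerically and computed the
transport coefficients from a local equilibrium ansatz. The rigorous results we
know of concern the equilibrium of a single SYK system. Its free energy was
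obtained at high temperature in \cite{GPSZ} and at all temperatures by He
\cite{He}. In this paper we prove that the KB equations of the lattice lead to
local equilibrium and to diffusion, at \emph{every} positive temperature and with
no small parameter in the equations.

Let $\Lambda=(\Z/L\Z)^d$, $L\ge3$. Each site carries $N$ Majorana fermions
$\psi_{x,i}$ with random quartic interactions of strength $J_0>0$. Neighbors
$x\sim x'$ are coupled by random terms $\psi_x\psi_x\psi_{x'}\psi_{x'}$ of
strength $J_1>0$. We normalize these as in \cite{GQS} and choose the unit of time
so that $J_0^2+dJ_1^2=4$. The unknown is
$W_x(t,s)=\frac2N\sum_i\langle\psi_{x,i}(t)\psi_{x,i}(s)\rangle$, which satisfies
$W_x(s,t)=\overline{W_x(t,s)}$ and $W_x(t,t)=1$. At $N=\infty$ it obeys, cf.\
\cite{EKSS,GQS},
\begin{equation}\label{KB}
\partial_tW_x(t,s)=-\int_{-\infty}^t\re S_x(t,u)\,W_x(u,s)\ud u
+\int_{-\infty}^sS_x(t,u)\re W_x(s,u)\ud u ,
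\end{equation}
with the \emph{self-energy}
$$
S_x=W_x^3+b\,W_x\,\Delta(W^2)_x,\qquad b=\frac{J_1^2}8\in\Big(0,\frac1{2d}\Big).
$$
Here products are pointwise and $\Delta$ is the lattice Laplacian. As in
\cite{EKSS}, the data are the values of $W_x$ for $t,s\le0$. We put
$w_x(t,\tau)=W_x(t,t-\tau)$ for $\tau\ge0$, write $S$ in the same variables, and
set $\partial=\partial_t+\partial_\tau$. The problem then reads
\begin{equation}\label{model}
\left\{\begin{aligned}
&\partial w_x=Q(S_x,w_x),\quad w_x(t,0)=1,&&t>0,\\
&w_x=w_x^{\rm in},&&t\le0,
\end{aligned}\right.
\end{equation}
where the \emph{memory operator} is
$$
Q(S,w)=-\int_0^\tau\re S(t,r)\,w(t-r,\tau-r)\ud r
+i\int_0^\infty\im\big[S(t,\tau+r)\,w(t-\tau,r)\big]\ud r .
$$
A solution is a continuous function which satisfies \eqref{model} along the
characteristics and for which $e^{\gamma\tau}w$ is bounded on each set
$\{t\le T\}$. The number $\gamma>0$ is fixed below.

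For arbitrary $S$ and $w$ one has
\begin{equation}\label{null}
\im\int_0^\infty S\,Q(S,w)\ud\tau=0 .
\end{equation}
Indeed, after inserting the right hand side of \eqref{KB}, the term with $\im W$
vanishes by antisymmetry and those with $\re W$ cancel. The local \emph{energy}
and the \emph{current} are
$$
E_x=\frac14\im\int_0^\infty S_xw_x\ud\tau,\qquad
j_{xx'}=\frac b4\im\int_0^\infty
\big(w_{x'}^2\,\partial(w_x^2)-w_x^2\,\partial(w_{x'}^2)\big)\ud\tau .
$$
By \eqref{null}, $4\dot E_x=\im\int(\partial(S_xw_x)-4S_x\partial w_x)\ud\tau$,
which is the conservation law
\begin{equation}\label{cons}
\dot E_x+\sum_{x'\sim x}j_{xx'}=0 .
\end{equation}
For states independent of $x$ the energy equals
$\cE(w):=\frac14\im\int_0^\infty w^4\ud\tau$.

A \emph{thermal state} at inverse temperature $\beta>0$ is a function
\begin{equation}\label{thermal}
W_\beta(\tau)=\int_\R e^{-i\omega\tau}\Big(1+\tanh\frac{\beta\omega}2\Big)
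\varrho({\rm d}\omega),
\end{equation}
with $\varrho$ a symmetric probability measure, such that $a=\re W_\beta$ and
$k=\re W_\beta^3$ satisfy
\begin{equation}\label{SD}
a'(\tau)+\int_0^\tau k(r)\,a(\tau-r)\ud r=0 .
\end{equation}
Formula \eqref{thermal} expresses the Kubo-Martin-Schwinger (KMS) condition. We
shall see that $W_\beta$ exists, is unique, decays exponentially and is a steady
state of \eqref{model} (Section \ref{secth}). Moreover
$\beta\mapsto\cE(W_\beta)$ is smooth with negative derivative (Lemma
\ref{family}). We denote its inverse by $\beta(e)$ and write $V_e=W_{\beta(e)}$.
In terms of the real even function $G_\beta(\tau)=W_\beta(\tau-i\beta/2)$, the
\emph{diffusivity} is
\begin{equation}\label{D}
D(e)=-\frac b2\,\beta'(e)\int_\R\big(G_{\beta(e)}\,
\partial_\tau G_{\beta(e)}\big)^2\ud\tau>0 .
\end{equation}
Let $\varphi$ be a primitive of $D$. Finally, functions on $\Lambda$ are expanded
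as $u_x=\sum_pu^pe^{ip\cdot x}$, and $\ell_p=\sum_j(2-2\cos p_j)$ is the symbol
of $-\Delta$.

We can now state our result.

\begin{theorem}\label{th1}
Let $d\ge1$, $0<b<1/(2d)$ and $0<\beta<\infty$. For every sufficiently small
$\gamma>0$ there are $\delta_0,\mu_*,C>0$, independent of $L$, with the following
property. If $w^{\rm in}$ is continuous, $w_x^{\rm in}(t,0)=1$, and
$$
\delta:=\sum_p\ \sup_{t\le0,\ \tau\ge0}e^{\gamma\tau}
\big|(w^{\rm in}-W_\beta)^p(t,\tau)\big|\le\delta_0,
$$
then \eqref{model} has a unique global solution, and
\begin{equation}\label{Ebound}
\sum_{p\ne0}\Big(\sup_{t\ge0}|E^p(t)|+\ell_p\int_0^\infty|E^p(t)|\ud t\Big)
\le C\delta .
\end{equation}
The solution is in local equilibrium and obeys Fourier's law, in the sense that
\begin{align}
\int_0^\infty\max_x\big|w_x(t,\tau)-V_{E_x(t)}(\tau)\big|\ud t
&\le C\delta\,e^{-\gamma\tau},\label{loceq}\\
\int_0^\infty\max_{x\sim x'}\big|j_{xx'}+\varphi(E_{x'})-\varphi(E_x)\big|\ud t
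&\le C\delta.\label{fourier}
\end{align}
Moreover, with the conserved mean energy $\bar E=L^{-d}\sum_xE_x$,
\begin{equation}\label{decay}
\max_x\big|w_x(t,\tau)-V_{\bar E}(\tau)\big|
\le C\delta\,e^{-\mu_*t/L^2-\gamma\tau},\qquad t\ge0 .
\end{equation}
\end{theorem}

Sections \ref{secth} and \ref{seclin} treat the thermal states and the
linearization around them. The theorem is proved in Section \ref{secproof}.

\begin{remark}\mbox{}
\begin{itemize}
\item As is customary in kinetic theory, the equation is our starting point. We
do not justify the limit $N\to\infty$ which leads to \eqref{KB}. The constants
depend on $\beta$.
\item The amplitude $\delta$ is small but does not shrink as $L\to\infty$. The
data need not be in local equilibrium, vary slowly in $x$, or solve any equation
for $t\le0$. An admissible example is $w^{\rm in}_x=V_{e_0(x/L)}$, where
$e_0-\cE(W_\beta)$ is small in $C^{d+1}(\T^d)$.
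\item The thermal conductivity corresponding to \eqref{D} is
$\frac b2\beta^2\int(G_\beta G_\beta')^2\ud\tau$. Formally inserting the low
temperature approximation $G_\beta^2\approx\sqrt\pi/(\beta\cosh(\pi\tau/\beta))$
gives $\pi^2b/(12\beta)$. This is the linear law in the temperature found in
\cite{GQS}.
\item The main difficulty is to exclude undamped oscillations of the linearized
equation, which has no evident dissipation. This is done by the identity in Lemma
\ref{key}. The passage from linear decay to the nonlinear problem follows the
usual pattern for kinetic equations near equilibrium, cf.\ \cite{MoNe} and, for
quantum statistics, \cite{NeSp}. We carry it out in Wiener algebra norms of the
type used in \cite{DLSS,LL}.
\end{itemize}
\end{remark}

\begin{corollary}
Consider solutions as in Theorem \ref{th1} with $L\to\infty$. Assume that
$L^{-d}\sum_xE_x(0)\phi(x/L)\to\int_{\T^d}e_0\phi$ for all $\phi\in C(\T^d)$.
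Then, for every $T>0$ and uniformly in $\tau$,
$$
\int_0^T\max_x\big|w_x(L^2t,\tau)-V_{e(t,x/L)}(\tau)\big|\ud t\to0 ,
$$
where $e$ is the weak solution of $\partial_te=\nabla\cdot(D(e)\nabla e)$,
$e(0)=e_0$, on $\T^d$.
\end{corollary}

\begin{proof}
For smooth $\phi$, \eqref{cons}, \eqref{fourier} and summation by parts give
\begin{multline*}
L^{-d}\sum_x\phi(x/L)\big(E_x(L^2t)-E_x(0)\big)\\
=\int_0^tL^{-d}\sum_x(\nabla^2\phi)(x/L)\,\varphi(E_x(L^2s))\ud s
+O\Big(\frac{1+t}L\Big).
\end{multline*}
Hence, along a subsequence, each coefficient $E^{2\pi n/L}(L^2t)$, $n\in\Z^d$,
converges locally uniformly in $t$. By \eqref{Ebound}, the coefficients with
$n\in(-L/2,L/2]^d$ and $|n|>M$ have total $L^1_t$-norm $O(M^{-2})$. Thus
$\max_x|E_x(L^2t)-e(t,x/L)|\to0$ in $L^1(0,T)$ for some bounded
$e\in L^1(0,T;C(\T^d))$, and $\partial_te=\nabla^2\varphi(e)$. This solution is
unique, because the $H^{-1}$-distance of two solutions is nonincreasing when
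$\varphi$ is increasing. We conclude by \eqref{loceq}.
\end{proof}

\section{Study of the thermal states}\label{secth}

We write $\hat u(\omega)=\int e^{i\omega\tau}u(\tau)\ud\tau$ and
$\check u=u(-\,\cdot)$, and we abbreviate
$$
n(\omega)=\tanh\frac{\beta\omega}2,\qquad c(\omega)=\cosh\frac{\beta\omega}2 .
$$
Convolutions of functions on $\R_+$ are understood as in \eqref{SD}. For
$\im\zeta>0$ let
$$
R(\zeta)=\int_0^\infty e^{i\zeta\tau}a\ud\tau,\qquad
P(\zeta)=-i\zeta+\int_0^\infty e^{i\zeta\tau}k\ud\tau ,
$$
so that \eqref{SD} means $RP=1$. Existence and uniqueness of the thermal state
are known in imaginary time, see \cite{He}. We need decay in real time as well,
and give complete proofs.

\begin{lemma}\label{exist}
For every $\beta>0$ there is a thermal state. It decays exponentially, and
$\re P>0$ on the real axis.
\end{lemma}

\begin{proof}
\emph{Existence.} The measures $(1+n)\varrho$ with $\varrho$ symmetric are those
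for which reflection acts as multiplication by $e^{-\beta\omega}$. This property
is preserved by convolution. So if $W$ has the form \eqref{thermal}, then so has
$W^3$, with a symmetric probability measure $\varsigma$ given by
$\varsigma/c=(\varrho/c)^{*3}$. The function
$P(\zeta)=-i\zeta+\int(i\omega-i\zeta)^{-1}\varsigma({\rm d}\omega)$ has positive
real part, and $1/P(i\nu)=\nu^{-1}-\nu^{-3}+o(\nu^{-3})$ as $\nu\to\infty$. By
Herglotz' theorem $1/P=\int(i\omega-i\zeta)^{-1}\tilde\varrho({\rm d}\omega)$
for a symmetric probability measure $\tilde\varrho$ of variance one. The map
$\varrho\mapsto\tilde\varrho$ is weakly continuous on the compact convex set of
symmetric probability measures of variance at most one. It therefore has a fixed
point, which defines a thermal state $W$.

\emph{Integrability.} Suppose that $\varrho$ has a nonzero singular part. At
almost every point for this part $\re R(\omega+i\epsilon)\to\infty$ as
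$\epsilon\downarrow0$, so $P(\omega+i\epsilon)\to0$. By Egorov's theorem the
convergence is uniform on a set of positive $\varrho$-measure. Let $\nu$ be the
restriction of $\varrho/c$ to this set. Since
$\varsigma\ge\nu*\nu*\check\nu$,
$$
\int\re P(\omega+i\epsilon)\,\nu({\rm d}\omega)
\ge\frac12\int_\R e^{-\epsilon|\tau|}|\hat\nu(\tau)|^4\ud\tau .
$$
The right hand side does not tend to zero, a contradiction.

Hence $\varrho=\rho\ud\omega/2\pi$ and $\varsigma=\sigma\ud\omega/2\pi$, where
$\rho=2\re R$ and $\sigma=2\re P=|P|^2\rho$ almost everywhere. In particular
$g=\rho/c$ is positive almost everywhere on $\{g*g*g>0\}$. The function $g*g$ is
lower semicontinuous and positive at $0$. It follows that $g>0$ almost everywhere
on a uniform neighborhood of its support, hence on $\R$, and so $g*g>0$
everywhere. Consequently $\sigma\ge C^{-1}\int_I\rho$ on each unit interval $I$,
with $C$ independent of $I$. As $\rho=\sigma/|P|^2\le4/\sigma$, we get
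$$
\int_I\rho^{3/2}\le C\Big(\int_I\rho\Big)^{1/2}.
$$
This is summable over $I=[j,j+1]$, $j\in\Z$, because the variance is finite. The
Hausdorff-Young inequality gives $W\in L^3$, so $k\in L^1$. Thus $P$ is
continuous up to the real axis, where $\re P>0$.

We now use the Paley-Wiener theorem in the following form \cite[Ch.~3]{GLS}: if
$k$ is a finite measure and $P$ has no zero in $\im\zeta\ge0$, then the solution
of \eqref{SD} is integrable. Hence $a,a'\in L^1$. Extending $a$ evenly, we can
write \eqref{thermal} as
\begin{equation}\label{FDT}
W=a+i\,\phi_\beta*a',\qquad
\phi_\beta(\tau)=\frac1\pi\log\coth\frac{\pi|\tau|}{2\beta},
\end{equation}
with convolution on $\R$. Therefore $W\in L^1$.

\emph{Exponential decay.} Let $k_T=k1_{\tau>T}$ and
$\epsilon_T=\sup_{\tau>T}|W|^2$, which tends to zero. Let $a_T$ solve \eqref{SD}
with kernel $k-k_T$ and $a_T(0)=1$. Then
\begin{equation}\label{aT}
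a=a_T-a_T*k_T*a ,
\end{equation}
so $\|a_T\|_1\le2\|a\|_1$ for large $T$. The kernel $k-k_T$ has compact support,
and so the theorem just quoted applies to $e^{\gamma'\tau}a_T$ for small
$\gamma'$. Choose $\gamma'\in(0,\pi/2\beta)$ with $e^{\gamma'T}\le2$ and
$\|e^{\gamma'\tau}a_T\|_1\le3\|a\|_1$. For $M\ge1$ let $\|\cdot\|_{(M)}$ be the
$L^1$-norm with the submultiplicative weight $\min(M,e^{\gamma'|\tau|})$. Suppose
that
$$
\epsilon_T\|W\|_{(M)}\le\epsilon_*:=\min\big(1,(6\|a\|_1)^{-1}\big).
$$
Then $\|k\|_{(M)}\le2\|k\|_1+1$, and \eqref{aT} gives $\|a\|_{(M)}\le6\|a\|_1$.
By \eqref{SD} and \eqref{FDT} it follows that $\|W\|_{(M)}\le C_*$, with
$C_*\ge\|W\|_1$ independent of $T$ and $M$. Fix $T$ with
$\epsilon_TC_*<\epsilon_*$. By continuity in $M$, the bound holds for all $M$. So
$e^{\gamma'\tau}k$ and $e^{\gamma'\tau}a'$ are integrable. Pointwise decay
follows for $a$, then for $a'$ by \eqref{SD}, and for $W$ by \eqref{FDT}.
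\end{proof}

From now on $\beta$ is fixed, $V$ is this thermal state and
$G=V(\cdot-i\beta/2)$. We take any $\gamma>0$ with $4\gamma<\pi/\beta$ and
$|V(\tau)|\le Ce^{-4\gamma|\tau|}$. The functions $\rho,\sigma$ are even, bounded,
continuous and positive, $|P|\simeq1+|\omega|$, and
\begin{equation}\label{spec}
\hat V=(1+n)\rho,\quad\widehat{V^3}=(1+n)\sigma,\quad
\hat G=\rho/c,\quad\widehat{G^3}=|P|^2\hat G .
\end{equation}
In particular $P\hat V=\widehat{V^3}\bar R$, which says that $V$ solves
\eqref{KB}, i.e.\ $V'=Q(V^3,V)$.

We say that $v:\R\to\C$ is of \emph{KMS type} if $\hat v=(1+n)g$ with $g$ even
and integrable. Such functions form an algebra. For any $v$ we put
\begin{equation}\label{alpha}
\alpha[v](\zeta)=\frac12\int_0^\infty e^{i\zeta\tau}\big(v(\tau)+v(-\tau)\big)
\ud\tau .
\end{equation}
The next lemma shows that $V$ is unique and nondegenerate in this class.

\begin{lemma}\label{static}
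{\rm(i)} If $U$ is of KMS type with $\hat U$ real, $U(0)=1$, and $\re U$,
$\re U^3$ satisfy \eqref{SD}, then $U=V$.

{\rm(ii)} If $v$ is of KMS type, $\lambda>-1$, and
$\alpha[v]=-R^2\alpha[\lambda V^2v]$, then $v=0$.
\end{lemma}

\begin{proof}
For $v$ of KMS type, $v_*(\theta)=v(-i\theta)$ is continuous on $[0,\beta]$ and
symmetric about $\beta/2$, and it determines $v$. Let $\nu$ run through the
positive odd multiples of $\pi/\beta$. Since $(1+n)(1+e^{-\beta\omega})=2$, one
finds $\int_0^\beta v_*\sin\nu\theta\ud\theta=2\alpha[v](i\nu)$. Hence
$$
v_*(\theta)=\frac4\beta\sum_\nu\alpha[v](i\nu)\sin\nu\theta .
$$
The coefficients of $V_*$ are $R_\nu=R(i\nu)>0$, and those of $V_*^3$ are
$R_\nu^{-1}-\nu$. The same holds for $U$ with coefficients $\tilde R_\nu$. These
are positive, because the corresponding $P$ is real and has no zero on $i\R_+$.
Now (i) follows from
$$
0\le\int_0^\beta(U_*^3-V_*^3)(U_*-V_*)\ud\theta
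=-\frac8\beta\sum_\nu\frac{(\tilde R_\nu-R_\nu)^2}{\tilde R_\nu R_\nu}.
$$
In (ii) we obtain in the same way, with $\alpha_\nu=\alpha[v](i\nu)$,
\begin{equation}\label{mats}
\lambda\int_0^\beta V_*^2|v_*|^2\ud\theta
=-\frac8\beta\sum_\nu\frac{|\alpha_\nu|^2}{R_\nu^2}.
\end{equation}
For $m\in2\pi\Z/\beta$ the integral
$$
\int_0^\beta V_*^2\cos m\theta\ud\theta=\frac1{2\pi}\int\widehat{V^2}(\omega)\,
\frac{\omega(1-e^{-\beta\omega})}{\omega^2+m^2}\ud\omega
$$
decreases with $|m|$. So the matrix
$M_{\nu\nu'}=\int_0^\beta V_*^2\sin\nu\theta\sin\nu'\theta\ud\theta$ has
nonnegative entries. Also
$\sum_{\nu'}M_{\nu\nu'}R_{\nu'}=\frac\beta2(R_\nu^{-1}-\nu)$. Schur's test gives
$\int V_*^2|v_*|^2\le\frac8\beta\sum|\alpha_\nu|^2/R_\nu^2$. As $\lambda>-1$,
\eqref{mats} forces $v=0$.
\end{proof}

\section{Study of the linearized memory operator}\label{seclin}

Put $w=V+v$. To first order, the $p$-th Fourier coefficient of $S-V^3$ is
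$\lambda_pV^2v^p$, where, as in \cite{GQS},
$$
\lambda_p=3-2b\ell_p\in[3-8db,3]\subset(-1,3].
$$
We are thus led to the family of equations
\begin{equation}\label{lin}
\partial v=\cL_\lambda v+F,\quad v(t,0)=0,\qquad
\cL_\lambda v=\lambda Q(V^2v,V)+Q(V^3,v).
\end{equation}
These are real linear. We complexify them by treating $v$ and $\bar v$ as
independent unknowns, which allows for complex $\lambda$. Define
$$
\se(v)=\im\int_0^\infty V^3v\ud\tau,\qquad
\sd(v)=\im\int_0^\infty V^2V'v\ud\tau .
$$
Linearizing \eqref{null} gives $\se(\cL_\lambda v)=-\lambda\sd(v)$. Hence
solutions of \eqref{lin} satisfy
\begin{equation}\label{linen}
\frac{\rm d}{{\rm d}t}\,\se(v)=(3-\lambda)\,\sd(v)+\se(F).
\end{equation}

Write $\cL_\lambda v=-\int_0^\tau k(r)v(t-r,\tau-r)\ud r+B_\lambda v$. By
\eqref{SD}, equation \eqref{lin} on the whole time axis is equivalent to
$v=K_\lambda v+\cT F$, where
$$
\cT F(t,\tau)=\int_0^\tau a(r)F(t-r,\tau-r)\ud r,\qquad K_\lambda=\cT B_\lambda .
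$$
The definition of $Q$ shows that $K=K_\lambda$ has the form
\begin{equation}\label{K}
Kv(t,\tau)=\int_0^\infty\Big(\int_0^\tau K^{(1)}(r,\tau,\tau')v(t-r,\tau')\ud r
+K^{(2)}(\tau,\tau')v(t-\tau,\tau')\Big)\ud\tau',
\end{equation}
with $|K^{(j)}|\le Ce^{-4\gamma(\tau+\tau')}$. In the following two facts we use
this bound only with $3\gamma$ in place of $4\gamma$. First, $K$ acts on
functions $e^{zt}v(\tau)$ through a Hilbert-Schmidt operator $K(z)$ on
$L^2(\R_+;\C^2)$, holomorphic in $\re z>-\gamma$. Second, $K^2$ is an integral
operator in the delay $r\ge0$ and in $\tau'$, with
\begin{equation}\label{K2}
|K^2(r,\tau,\tau')|\le Ce^{-\gamma(r+\tau+\tau')} .
\end{equation}
By the Riemann-Lebesgue lemma, $(I-K(z))^{-1}$ therefore exists and is bounded
for large $|z|$ in $\re z\ge-\gamma/2$, locally uniformly in $\lambda$.

We call the elements of $\ker(I-K_\lambda(z))$ \emph{modes}. In the original
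variables, the two components of a mode are the parts $t>s$ and $t<s$ of one
perturbation
$$
\delta W(t,s)=e^{z(t+s)/2}v(t-s),\qquad v:\R\to\C .
$$
The self-energy $\delta S$ has the same form, with $\tilde v=\lambda V^2v$ in
place of $v$. For $z=-i\Omega$, $\Omega\in\R$, we put
$\omega_\pm=\omega\pm\Omega/2$, and an index $\pm$ means evaluation at
$\omega_\pm$. With $\alpha=\alpha[v]$ we define
\begin{equation}\label{f}
f=\hat v-(1+n_-)\alpha-(1+n_+)\check\alpha ,
\end{equation}
and we define $\tilde\alpha,\tilde f$ from $\tilde v$ in the same way. This is
the splitting into regular and anomalous parts familiar from the theory of
nonequilibrium Green's functions, cf.\ \cite{El}. The even part of $\hat v$ is
$\alpha+\check\alpha$, so $f$ and $\tilde f$ are odd.

\begin{lemma}\label{dyson}
For $\lambda=0$ there is no nonzero mode with $\re z\ge0$. For $\lambda\in\C$ and
$z=-i\Omega$, every mode satisfies
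\begin{equation}\label{modeeq}
\tilde\alpha=-P_+P_-\alpha,\qquad\tilde f=P_+\bar P_-f,\qquad
|\hat v(\omega)|\le C\|v\|_1\min(1,e^{\beta\omega}),
\end{equation}
with $C$ locally uniform in $(\lambda,\Omega)$.
\end{lemma}

\begin{proof}
We regard functions of $(t,s)$ as integral kernels and put
$$
\mathbf R=\tfrac12\,1_{t>s}(W+W^T),\qquad
\mathbf P=\partial_t+\tfrac12\,1_{t>s}(S+S^T).
$$
Equation \eqref{KB} and its conjugate say that $\mathbf PW=S\mathbf R^T$ and
$\mathbf PW^T=S^T\mathbf R^T$ on $\{t>s\}$. Their sum gives $\mathbf{PR}=I$. A
mode solves the linearization of these relations. If $\re z\ge0$, then
$|\delta W|\le Ce^{\re z\max(t,s)-\gamma|t-s|}$, so all compositions below
converge.

We have $v(0)=0$, and the even part of $v$ has zero derivative at $0$ because
$\re Q$ vanishes at $\tau=0$. Thus $v\in C^1(\R)$, and
$Y=\delta(\mathbf PW-S\mathbf R^T)$ is continuous and vanishes on $\{t>s\}$. Then
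$Y\mathbf P^T=\delta(\mathbf PW\mathbf P^T-S)$ vanishes on $\{t>s\}$ too. By the
conjugate equation it also vanishes on $\{t<s\}$. It carries no mass on the
diagonal, since $Y$ is continuous. Therefore
$$
\delta W=\delta(\mathbf RS\mathbf R^T),\qquad
\delta\mathbf R=-\mathbf R\,\delta\mathbf P\,\mathbf R .
$$
For $\lambda=0$ this gives $\delta W=0$. For $z=-i\Omega$ it becomes
$\alpha=-R_+R_-\tilde\alpha$ and
\begin{equation}\label{vhat}
\hat v=R_+\bar R_-\hat{\tilde v}+(1+n_-)\sigma_-\bar R_-\alpha
+(1+n_+)\sigma_+R_+\check\alpha .
\end{equation}
Inserting \eqref{f} and $\sigma=P+\bar P$, we find $f=R_+\bar R_-\tilde f$.

For the last claim, let $A_M$ be the supremum of
$\min(M,\max(1,e^{-\beta\omega}))|\hat v|$. The function $\widehat{V^2}$ is
integrable against $\max(1,e^{-\beta\omega})$, so the same supremum for
$\hat{\tilde v}$ is at most $CA_M$. Since $R_+\bar R_-\to0$ at infinity and
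$1+n\le2\min(1,e^{\beta\omega})$, \eqref{vhat} gives
$A_M\le C\|v\|_1+A_M/2$. Now let $M\to\infty$.
\end{proof}

Next we introduce a quadratic form which resembles the entropy production of a
four-particle collision operator. Fix $\Omega$ and let
$h=(\hat G_+/\hat G_-)^{1/2}$. By \eqref{spec},
$2\pi|P|^2\hat G=\widehat{G^2}*\hat G$, and $\widehat{G^2}$ is positive and
continuous. So the integral of $\hat G$ over an interval of fixed length around
$\omega$ is at most $C(1+\omega^2)\hat G(\omega)$. It follows that
\begin{equation}\label{harnack}
\int_\omega^{\omega+1}(h^2+h^{-2})\le C(1+\omega^2),
\end{equation}
locally uniformly in $\Omega$. Let $\mathcal H$ be the Hilbert space of all $y$
such that
$$
Jy:=P_+h\,\hat y\in L^2(\R),\qquad\text{with}\quad\|y\|=\|Jy\|_2 .
$$
By \eqref{harnack} it embeds in the tempered distributions, locally uniformly in
$\Omega$. We set
$$
\cC(y,u)=\int\widehat{G^2\check y}\ \overline{\hat u}\ud\omega,\qquad
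\cD_\lambda(y,u)=\langle Jy,Ju\rangle_{L^2}+\lambda\,\cC(y,u),
$$
and $\cD_\lambda(y)=\cD_\lambda(y,y)$.

\begin{lemma}\label{coerc}
The form $\cC$ is Hermitian on $\mathcal H$, with norm at most one. For
$-1\le\lambda\le3$,
$$
\cD_\lambda(y)\ge\min(1+\lambda,1-\lambda/3)\,\|y\|^2 .
$$
If $\cD_3(y)=0$, then $\hat y$ is a multiple of $(\omega-\Omega/4)\hat G_-$.
\end{lemma}

\begin{proof}
On the hyperplane $\xi_1+\dots+\xi_4=-\Omega$ consider the permutation invariant
measure
${\rm d}\mathfrak m=(2\pi)^{-2}\prod_j\hat G(\xi_j)\ud\xi_1\ud\xi_2\ud\xi_3$.
Write $\hat y(\omega)=\hat G(\omega_-)Y(\omega_-)$. By \eqref{spec},
$$
\|y\|^2=\int|Y(\xi_1)|^2\ud\mathfrak m,\qquad
\cC(y,y)=\int Y(\xi_1)\overline{Y(\xi_2)}\ud\mathfrak m .
$$
This gives the first claim, as well as
$4\cD_3(y)=\int|\sum_jY(\xi_j)|^2\ud\mathfrak m\ge0$. The inequality follows. If
$\sum_jY(\xi_j)=0$ almost everywhere on the hyperplane, differentiation in the
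sense of distributions shows that $Y$ is affine. It is then a multiple of
$\xi+\Omega/4$.
\end{proof}

We apply this form to the function $y$ which measures how much a mode violates
the KMS condition, namely
\begin{equation}\label{y}
\hat y(\omega)=\tfrac12\big(e^{-\beta\omega_+/2}\hat v(\omega)
-e^{\beta\omega_+/2}\hat v(-\omega)\big)=c_+(f-\eta\alpha).
\end{equation}
Here $\eta=n_+-n_-=\sinh(\beta\Omega/2)/(c_+c_-)$ is even, and the second
equality follows from \eqref{f}. By Lemma \ref{dyson},
$|\hat y|\le C\|v\|_1e^{-\beta|\omega|/2}$. Hence $y$ is \emph{real analytic},
and $\|y\|\le C\|v\|_1$ by \eqref{harnack}.

For a Boltzmann equation, the entropy production of an undamped mode would
vanish. Because of the memory we do not obtain $\cD_\lambda(y)=0$ directly.
However, the form vanishes exactly once $y$ has been corrected on a half-line.

\begin{lemma}\label{key}
Let $v$ be a mode with $\lambda\in\C$ and $z=-i\Omega$. There is
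$u\in\mathcal H$, supported in $[0,\infty)$, such that
$$
\cD_{\re\lambda}(y-u)\le C\,|\im\lambda|\,\big(\|v\|_1^2+\|v\|_2^2\big),
$$
with $C$ locally uniform in $(\lambda,\Omega)$.
\end{lemma}

\begin{proof}
\emph{Step 1: the gradient of the form is odd.} Let $Z\in L^2$ be defined by
$\cD_\lambda(y,u)=\langle Z,Ju\rangle$ for all $u\in\mathcal H$. Explicitly,
$$
Z=Jy+\frac{\lambda\,\widehat{G^2\check y}}{\bar P_+h},\qquad
\|Z\|_2\le(1+|\lambda|)\|y\| .
$$
Put $m=\rho P=1+P/\bar P$, and let $\Gamma=(c_+c_-/\rho_+\rho_-)^{1/2}$, an even
function. Then $hc_+=\Gamma\rho_+$ and $c_-/h=\Gamma\rho_-$. Reflection in
$\omega$ exchanges $m_+$ and $\bar m_-$. By \eqref{y},
$$
Jy=\Gamma m_+(f-\eta\alpha),\qquad
(Jy)^\vee=-\Gamma\bar m_-(f+\eta\check\alpha).
$$
The function $y(\tau)$ is a linear combination of $v(\pm\tau-i\beta/2)$, and
$V(\pm\tau-i\beta/2)=G(\tau)$. So the operation \eqref{y} maps $\tilde v$ to
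$\lambda G^2y$, that is, $\lambda\widehat{G^2y}=c_+(\tilde f-\eta\tilde\alpha)$.
We reflect this identity and use \eqref{modeeq} to get
$$
\frac{\lambda\,\widehat{G^2\check y}}{\bar P_+h}
=-\Gamma\bar m_-\big((m_+-1)f-\eta\check\alpha\big).
$$
Therefore
\begin{equation}\label{Z}
Z=Jy-(Jy)^\vee-X,\qquad X=\Gamma m_+\bar m_-f .
\end{equation}
Since $X$ is odd, so is $Z$, and
$\langle Z,Jy\rangle=\frac12\|Z\|_2^2+\frac12\langle Z,X\rangle$.

\emph{Step 2: the term $\langle Z,X\rangle$.} By \eqref{Z},
$\langle Z,X\rangle=2\langle Jy,X\rangle-\|X\|_2^2$. In the real part the terms
with $|f|^2$ cancel, because $2\re m=|m|^2$. As $\Gamma X=c_+c_-\tilde f$, we are
left with
$$
\re\langle Z,X\rangle=-2\sinh\frac{\beta\Omega}2\,
\re\int m_+\alpha\,\overline{\tilde f}\ud\omega .
$$
To evaluate this, consider
$$
I=\int\sgn(\tau)\,v(\tau)\overline{\tilde v(-\tau)}\ud\tau
=\bar\lambda\int\sgn(\tau)\,V^2(\tau)v(\tau)\overline{v(-\tau)}\ud\tau .
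$$
The substitution $\tau\to-\tau$ shows that the last integral is purely imaginary.
Hence $|\re I|\le|\im\lambda|\,\|v\|_2^2$. On the other hand, the odd part of
$\hat v$ is $f+n_-\alpha+n_+\check\alpha$, and likewise for $\tilde v$. Splitting
$v$ and $\tilde v$ into even and odd parts, Plancherel's theorem gives
$$
\pi I=\int\Big(f\,\overline{\tilde\alpha}-\alpha\,\overline{\tilde f}
+n_+\big(\check\alpha\,\overline{\tilde\alpha}
-\alpha\,\overline{\tilde\alpha^\vee}\big)\Big)\ud\omega .
$$
By \eqref{modeeq} the factor of $n_+$ equals
$2i\im(P_+P_-\alpha\overline{\check\alpha})$, while
$\re(f\overline{\tilde\alpha})=-\re((m_+-1)\alpha\overline{\tilde f})$. Thus
$\pi\re I=-\re\int m_+\alpha\overline{\tilde f}$, and we arrive at
\begin{equation}\label{half}
\cD_{\re\lambda}(y)=\re\langle Z,Jy\rangle
=\tfrac12\|Z\|_2^2+O\big(|\im\lambda|\,\|v\|_2^2\big).
\end{equation}

\emph{Step 3: the correction.} Let $H^2$ be the Hardy space of the upper
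half-plane. By \eqref{harnack} and Jensen's inequality,
$\int|\log h|(1+\omega^2)^{-1}\ud\omega<\infty$. So there is an outer function
with boundary values $\Theta h$, where $|\Theta|=1$ and
$$
\arg\Theta(\omega)=\frac1\pi\,{\rm p.v.}\!\int
\Big(\frac1{\omega-\xi}+\frac\xi{1+\xi^2}\Big)\log h(\xi)\ud\xi .
$$
Since $\log h$ is odd, $\Theta$ is even. The function $P_+$ has positive real
part in the upper half-plane and is therefore outer. By \eqref{harnack},
$\Phi=\Theta hP_+(1-i\omega)^{-4}$ is then an outer function in $H^2$. The
Beurling-Lax theorem \cite[Ch.~2]{DM} states that for such a function the
products $e^{i\omega t}\Phi$, $t\ge0$, span a dense subspace of $H^2$.

Let $\mathcal U\subset\mathcal H$ be the closed span of the functions $u$ with
$\hat u=e^{i\omega t}(1-i\omega)^{-4}$, $t\ge0$. We have just shown that
$\Theta J\mathcal U=H^2$. The elements of $\mathcal U$ are supported in
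$[0,\infty)$. Moreover $\cC(u,u)=2\pi\int G^2\check u\,\bar u\ud\tau=0$ on the
span, and hence $\cC(u,u)=0$ on $\mathcal U$.

Choose $u\in\mathcal U$ such that $\Theta Ju$ is the orthogonal projection of
$\Theta Z$ onto $H^2$. The function $\Theta Z$ is odd, and reflection exchanges
$H^2$ with its orthogonal complement. Therefore
$$
\|u\|^2=\langle Z,Ju\rangle=\tfrac12\|Z\|_2^2 .
$$
Finally,
$$
\cD_{\re\lambda}(y-u)=\cD_{\re\lambda}(y)-2\re\langle Z,Ju\rangle+\|u\|^2
+O\big(|\im\lambda|\,\|y\|\,\|u\|\big).
$$
By \eqref{half} the multiples of $\|Z\|_2^2$ cancel, which proves the lemma.
\end{proof}

We are now in a position to locate all modes in the closed right half-plane.

\begin{lemma}\label{spectrum}
For $-1<\lambda\le3$ and $\re z\ge0$, the operator $I-K_\lambda(z)$ is
invertible unless $(\lambda,z)=(3,0)$. The kernel of $I-K_3(0)$ is spanned by a
stationary solution $\chi$ of the real equation \eqref{lin} with $F=0$, such that
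$$
\se(\chi)=1,\qquad\sd(\chi)<0,\qquad|\chi(\tau)|\le Ce^{-3\gamma\tau}.
$$
\end{lemma}

\begin{proof}
\emph{The imaginary axis.} Let $v$ be a mode with $z=-i\Omega$. By Lemmas
\ref{coerc} and \ref{key}, $\hat y-\hat u=A(\omega-\Omega/4)\hat G_-$, with $A=0$
if $\lambda<3$. So $u$ is real analytic. It vanishes on a half-line, and hence
$u=0$. Multiplying \eqref{y} by $c_-$, we get
$$
c_+c_-f-\sinh(\beta\Omega/2)\,\alpha=A(\omega-\Omega/4)\rho_- .
$$
By \eqref{modeeq}, $\alpha(\zeta)=O(|\zeta|^{-2})$ in the closed upper
half-plane, so $\int\alpha=0$. The first term is odd. Integration in $\omega$
therefore gives $A\Omega=0$.

If $\Omega\ne0$, we obtain $f=\eta\alpha$. Then $\alpha\in H^2$ is odd, so
$\alpha=f=0$ and $v=0$. If $\Omega=0$ and $A=0$, then $f=0$. Thus $v$ is of KMS
type, and $v=0$ by Lemma \ref{static}. It follows that nonzero modes on the
imaginary axis can occur only at $(3,0)$, where they form a space of dimension at
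most one.

This dimension is not zero. Otherwise the stationary problem \eqref{lin} would be
solvable for every $F\in C_c(\R_+)$, whereas \eqref{linen} requires $\se(F)=0$.
Let $v_0$ be a nonzero mode of the real equation, and let $y_0$ be given by
\eqref{y}. Then $\hat y_0=A\omega\hat G$ with $A\ne0$, and
$$
\sd(v_0)=\frac1{6i}\int_\R(V^3)'v_0\ud\tau
=\frac1{12\pi}\int\omega\,\widehat{G^3}\,\hat y_0\ud\omega\ne0 .
$$

\emph{The open half-plane.} Nonzero modes correspond to zeros of the regularized
determinant ${\det}_2(I-K_\lambda(z))$, which is holomorphic in $(\lambda,z)$.
For $-1<\lambda<3$ there are no zeros on the imaginary axis or for large $|z|$.
The number of zeros in $\re z>0$ is therefore independent of $\lambda$, and it
vanishes at $\lambda=0$ by Lemma \ref{dyson}. Hurwitz' theorem extends this to
$\lambda=3$.

\emph{The diffusive branch.} We solve $(I-K_\lambda(z))v=0$, $\sd(v)=\sd(v_0)$
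for $(v,\lambda)$ near $(v_0,3)$. At $z=0$ the derivative with respect to
$(v,\lambda)$ is Fredholm of index zero. If $(v_1,\lambda_1)$ lies in its kernel,
then $v_1$ is a stationary solution of \eqref{lin} with $\lambda=3$ and
$F=\lambda_1Q(V^2v_0,V)$. By \eqref{linen}, $0=\se(F)=-\lambda_1\sd(v_0)$. So
$\lambda_1=0$, and then $v_1=0$. The implicit function theorem gives a
holomorphic branch of modes $(v_z,\lambda(z))$, real for real $z$.

By the first two parts, $\lambda(z)\notin(-1,3]$ when $\re z>0$. So
$\lambda(z)=3+\kappa z^j+O(z^{j+1})$ for some $j\ge1$ and real $\kappa\ne0$.
Considering the $j$ roots of $\lambda(z)=3-\epsilon$, we see that $\kappa>0$ and
$j\le2$. Suppose that $j=2$. For $z=-i\Omega$ and $\Omega\to0$ we then have
$3-\re\lambda\sim\kappa\Omega^2$ and $\im\lambda=O(|\Omega|^3)$. Lemmas
\ref{coerc} and \ref{key} give $\|y-u\|^2=O(|\Omega|)$, so $y\to0$ in the sense
of distributions on $\{\tau<0\}$. But $y\to y_0$, which is analytic and nonzero.
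This is a contradiction.

Hence $\lambda'(0)>0$. By \eqref{linen},
$z\,\se(v_z)=(3-\lambda(z))\,\sd(v_0)$, and so
$\se(v_0)=-\lambda'(0)\,\sd(v_0)\ne0$. We take $\chi=v_0/\se(v_0)$. Its decay
follows from \eqref{K}.
\end{proof}

\section{Decay for the linear model and proof of Theorem \ref{th1}}
\label{secproof}

To remove the neutral mode we introduce
$$
\cL^\sharp v=\cL_3v-\se(v)\,\chi,\qquad K^\sharp v=K_3v-\cT(\se(v)\chi).
$$
By \eqref{linen}, a mode of $K^\sharp$ satisfies $(z+1)\se(v)=0$. For $\re z\ge0$
it is thus a mode of $K_3$ with $\se(v)=0$, and it vanishes by Lemma
\ref{spectrum}. For $q\in\{1,\infty\}$ and $0<T\le\infty$ we put
$$
[v]_{q,\mu}=\sup_{\tau\ge0}e^{\gamma\tau}
\big\|e^{\mu t}v(\cdot,\tau)\big\|_{L^q(0,T)},\qquad
[v]_-=\sup_{t\le0,\ \tau\ge0}e^{\gamma\tau}|v(t,\tau)| .
$$
For functions of $t$ alone, the supremum and the weight in $\tau$ are omitted.

\begin{proposition}\label{linprop}
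Let $\cL$ be either $\cL^\sharp$, or $\cL_\lambda$ with $\lambda$ in a compact
subset of $(-1,3)$. There are $\mu_0\in(0,\gamma/4)$ and $C>0$, independent of
$T$, such that every solution of $\partial v=\cL v+F$, $v(t,0)=0$ on $(0,T)$
satisfies
$$
[v]_{q,\mu}\le C\big([v]_-+[F]_{q,\mu}\big),\qquad0\le\mu\le\mu_0 .
$$
The same holds for families $(v_x)$, with $|v|$ replaced by $\max_x|v_x|$.
\end{proposition}

\begin{proof}
Let $K$ be the corresponding operator. It has the form \eqref{K}, with exponent
$3\gamma$. Integration along the characteristics shows that $v_+=v1_{t>0}$ solves
$$
(I-K)v_+=\cT\big(1_{t>0}(F+F_0)\big)+1_{0<t<\tau}\,a(t)\,v(0,\tau-t),
$$
where $F_0=\cL(v1_{t\le0})$. For $t>0$, both $F_0$ and the last term are bounded
by $C[v]_-e^{-\gamma(t+\tau)}$. The operators $\cT$ and $K$ are bounded in
$[\,\cdot\,]_{q,\mu}$, so it remains to bound $(I-K)^{-1}$.

By Lemma \ref{spectrum}, the observation preceding the proposition, and
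compactness, $(I-K(z))^{-1}$ is holomorphic and bounded in a half-plane
$\re z\ge-2\mu_0$. Write
$$
(I-K)^{-1}=I+K+K^2+K^3+K^2(I-K)^{-1}K^2 .
$$
By \eqref{K2}, the functions $z\mapsto K(z)^2(\tau,\cdot)$ and
$z\mapsto K(z)^2(\cdot,\tau')$ belong to the $L^2(\R_+)$-valued Hardy space $H^2$
of this half-plane. Their norms are $O(e^{-\gamma\tau})$ and
$O(e^{-\gamma\tau'})$. So for fixed $\tau,\tau'$ the kernel of the last term lies
in the Hardy space $H^1$. Its inverse Laplace transform is supported in $r\ge0$
and bounded by $Ce^{-2\mu_0r-\gamma(\tau+\tau')}$. Young's inequality in $t$
gives the estimate. We have used only pointwise bounds on kernels, so it extends
to families.
\end{proof}

The last ingredient is the dependence of the thermal state on its energy. Let
$\mathcal B$ be the space of continuous functions on $[0,\infty)$ with finite
norm $\sup e^{\gamma\tau}|\cdot|$.

\begin{lemma}\label{family}
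The map $\beta\mapsto\cE(W_\beta)$ is smooth with negative derivative. Near
$e_*=\cE(V)$, the functions $V_e$ and $V_e'$ depend smoothly on $e$ in
$\mathcal B$, and $D(e_*)=-2b\,\sd(\chi)$. The current between two sites in the
states $V_e$ and $V_{e'}$ is
\begin{equation}\label{J}
\mathcal J(e,e')=\varphi(e)-\varphi(e')+O(|e-e'|^2).
\end{equation}
\end{lemma}

\begin{proof}
Consider the problem $U'=Q(U^3,U)-(\cE(U)-e)\chi$, $U(0)=1$. In integral form its
linearization at $V$ is $I-K^\sharp(0)$, which is invertible on $\mathcal B$. So
there is a locally unique solution $U_e$, smooth in $e$, and
$\partial_eU_e=\chi$ at $e_*$. Multiply the equation by $U^3$, integrate, and
take the imaginary part. By \eqref{null} we get
$(\cE(U_e)-e)\im\int U_e^3\chi=0$. Thus $U_e$ is the only steady state near $V$
with energy $e$.

We show that $U_e$ is thermal. For $U$ near $V$ and $\tilde\beta$ near $\beta$,
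let $\tilde a$ solve \eqref{SD} with kernel $\re U^3$ and $\tilde a(0)=1$. Put
$\Psi(U,\tilde\beta)=\tilde a+i\phi_{\tilde\beta}*\tilde a'$. The identity
$\tilde a=a-a*(\re U^3-k)*\tilde a$ shows that $\Psi$ and $\partial_U\Psi$ are
continuous. At $(V,\beta)$ the derivative maps bounded sets of $\mathcal B$ to
equicontinuous families which are $O(e^{-2\gamma\tau})$, so it is compact. By
Lemma \ref{static}(ii), one is not an eigenvalue. Hence
$\Psi(\cdot,\tilde\beta)$ has a fixed point which depends continuously on
$\tilde\beta$. By Lemma \ref{static}(i), applied at $\tilde\beta$, it is
$W_{\tilde\beta}$.

Consequently $W_{\tilde\beta}=U_e$ with $e=\cE(W_{\tilde\beta})$, and
$\tilde\beta=\log(\hat U_e(1)/\hat U_e(-1))$. So $\tilde\beta\mapsto e$ is
continuous and injective, with a smooth inverse defined near $e_*$, and
$U_e=V_e$.

An integration by parts and Plancherel's theorem give
\begin{align*}
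\mathcal J(e,e')&=\frac b2\im\int_0^\infty V_{e'}^2\,(V_e^2)'\ud\tau\\
&=\frac b{8\pi}\int\omega\sinh\frac{(\beta(e')-\beta(e))\omega}2\,
\widehat{G^2_{\beta(e)}}\,\widehat{G^2_{\beta(e')}}\ud\omega .
\end{align*}
We differentiate in $e'$ at $e'=e$. The second line yields $-D(e)$, with $D$ as
in \eqref{D}, which proves \eqref{J}. At $e_*$ the first line yields
$2b\,\sd(\chi)<0$. Hence $D(e_*)>0$ and $\beta'(e_*)<0$. Since $\beta$ was
arbitrary, the proof is complete.
\end{proof}

We turn to the nonlinear problem.

\begin{proof}[Proof of Theorem \ref{th1}]
Picard iteration along the characteristics gives a unique local solution. It
continues as long as $e^{\gamma\tau}w$ stays bounded. Let $v=w-V$, regarded as an
$\R^2$-valued function, and let $T$ be smaller than the existence time. Put
$\mu=\mu_*/L^2$ and
$$
\|u\|_p=[u]_{\infty,\mu}+\ell_p[u]_{1,\mu}\quad(p\ne0),\qquad
\|u\|_0=[u]_{\infty,0},\qquad X=\delta+\sum_p\|v^p\|_p .
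$$
We assume $X\le1$ and derive a closed estimate for $X$. All constants are
independent of $L$ and $T$.

\emph{Step 1: the nonlinear terms.} Since $\ell_{p+p'}\le2\ell_p+2\ell_{p'}$,
functions of $t$ satisfy $\|uu'\|_{p+p'}\le C\|u\|_p\|u'\|_{p'}$. A delay
$r\ge0$ obeys
$$
\|u(\cdot-r)\|_p\le Ce^{\gamma r}\big(\|u\|_p+\sup_{t\le0}|u|\big).
$$
The first argument of $Q$ is always a product of three factors, and so carries the
weight $e^{-3\gamma\tau}$. This compensates the delays in both terms of $Q$.
Hence
\begin{equation}\label{vp}
\partial v^p=\cL_{\lambda_p}v^p+F^p,\qquad\sum_p\|F^p\|_p\le CX^2 .
\end{equation}
Let $\theta_x=\cE(w_x)-e_*$ for $t\ge0$, extended by $\theta_x(0)$ for $t<0$.
Then $\sum_p\|\theta^p-\se(v^p)\|_p\le CX^2$. By \eqref{null},
\begin{equation}\label{thetadot}
\dot\theta_x=-b\im\int_0^\infty w_x\,Q(S_x,w_x)\,\Delta(w^2)_x\ud\tau .
\end{equation}
Every term here contains a Laplacian, and $\ell_p[u]_{1,\mu}\le\|u\|_p$. The
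nonlinear remainder is therefore integrable in time:
\begin{equation}\label{thetap}
\dot\theta^p=2b\ell_p\,\sd(v^p)+g^p,\qquad
\sum_p\big(\|g^p\|_p+[g^p]_{1,\mu}\big)\le CX^2 .
\end{equation}
Below, $\epsilon_p$ denotes nonnegative numbers with
$\sum_p\epsilon_p\le C(\delta+X^2)$.

\emph{Step 2: the global bound.} Put $u^p=v^p-\theta^p\chi$. Since
$\chi'=\cL_3\chi$,
$$
\partial u^p-\cL^\sharp u^p=\se(u^p)\chi+(\cL_{\lambda_p}-\cL_3)v^p+F^p
-\dot\theta^p\chi+\big(\cL_3(\theta^p\chi)-\theta^p\cL_3\chi\big).
$$
We have $\se(u^p)=\se(v^p)-\theta^p$ and $\lambda_p-3=-2b\ell_p$. The last
bracket involves only the differences $\theta^p(t-r)-\theta^p(t)$, so its norm is
at most $C\|\dot\theta^p\|_p$. Proposition \ref{linprop} and \eqref{thetap} give
\begin{equation}\label{micro}
\|u^p\|_p\le C\ell_p\|v^p\|_p+\epsilon_p .
\end{equation}
By Lemma \ref{family}, equation \eqref{thetap} can be written as
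$$
\dot\theta^p+D(e_*)\ell_p\theta^p=2b\ell_p\,\sd(u^p)+g^p .
$$
For $p\ne0$ we have $\ell_p\ge16/L^2$, so $\mu\le D(e_*)\ell_p/2$ if $\mu_*$ is
small. Duhamel's formula then yields
$\|\theta^p\|_p\le C\|u^p\|_p+\epsilon_p$. This also holds for $p=0$, where
$\dot\theta^0=g^0$. Together with \eqref{micro} we obtain
$\|v^p\|_p\le\epsilon_p$ whenever $\ell_p\le\ell_*$, for some $\ell_*>0$
independent of $\mu_*$.

If $\ell_p>\ell_*$, then $\lambda_p$ lies in a fixed compact subset of $(-1,3)$.
After decreasing $\mu_*$, the same bound follows directly from \eqref{vp} and
Proposition \ref{linprop}. Summing over $p$, we find
$$
X\le C(\delta+X^2).
$$
The derivative of $v$ along the characteristics is $O(e^{-\gamma\tau})$, so $X$
is continuous in $T$, and $X\le C\delta$ as $T\to0$. For small $\delta_0$ it
follows that the solution is global and that $X\le C\delta$ with $T=\infty$. The
product estimate of Step 1 now gives \eqref{Ebound}.

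\emph{Step 3: local equilibrium.} Call a quantity \emph{negligible} if its
maximum modulus over the lattice has $[\,\cdot\,]_{q,\mu}$-norm at most $C\delta$
for $q=1$ and $q=\infty$. By Step 2, $e^{\gamma\tau}\Delta(w^2)$ is negligible.
So are, in consequence, $Q(S-w^3,w)$, $E_x-\cE(w_x)$ and, by \eqref{thetadot},
$\dot\theta_x$. The same holds for $|\theta_x-\theta_{x'}|^2$, $x\sim x'$, since
$$
|\theta_x-\theta_{x'}|^2\le\Big(\sum_p\ell_p^{1/2}|\theta^p|\Big)^2
\le\sum_p|\theta^p|\,\sum_p\ell_p|\theta^p| .
$$
Let $U_x(t,\tau)=V_{e_*+\theta_x(t)}(\tau)$. Each $V_e$ is a steady state and
$\dot\theta$ is negligible. Hence $\partial_tU$ and $Q(U^3,U)-\partial_\tau U$
are negligible.

Now put $u=w-U$. For all $t\in\R$, both $w_x$ and $U_x$ are within $C\delta$ of
$V$ in $\mathcal B$. For $t\ge0$ we have $\cE(w_x)=\cE(U_x)$, so
$[\se(u)]_{q,\mu}\le C\delta[u]_{q,\mu}$. Subtracting the equations for $w$ and
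$U$, we get
$$
\partial u=\cL^\sharp u+F,\qquad[F]_{q,\mu}\le C\delta+C\delta\,[u]_{q,\mu},
\qquad[u]_-\le C\delta .
$$
We apply Proposition \ref{linprop} for families on finite time intervals. For
small $\delta_0$ the term $C\delta[u]_{q,\mu}$ is absorbed, so $u$ is negligible.
Then $w_x-V_{E_x}$ is negligible as well, and the case $q=1$ is \eqref{loceq}.

It also follows that $\partial w-\partial_\tau U=Q(S,w)-\partial_\tau U$ is
negligible. Hence $j_{xx'}$ equals $\mathcal J(e_*+\theta_x,e_*+\theta_{x'})$ up
to a negligible term. By \eqref{J}, the same is true of
$\varphi(E_x)-\varphi(E_{x'})$. This proves \eqref{fourier}.

Finally, $|E_x-\bar E|\le\sum_{p\ne0}|E^p|\le C\delta e^{-\mu t}$ by Steps 1 and
2. Combined with the bound on $w_x-V_{E_x}$ for $q=\infty$, this gives
\eqref{decay}.
\end{proof}

\end{document}
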